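\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CM{{\mathcal M}}
\def\one{{\mathbf 1}}

\begin{document}

\title[Least deviation of the product of the coordinates]
{On the least deviation from zero of the product of the coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Xu constructed a family of polynomials with leading term $x_1\cdots x_d$,
showed with the help of numerical computation that they deviate least from zero
on the standard simplex for $d=3,4,5$, and conjectured the same for larger $d$.
We give a short elementary proof that works for every $d\ge3$. The least
deviation is the reciprocal of $d\sum_{k=1}^d\binom dk k^{d-1}$, and so is that
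of $(x_1\cdots x_d)^2$ on the unit ball and on the unit sphere.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pi_n^d$ for the real polynomials in $d$ variables of total degree at
most $n$. For a compact set $\Omega\subset\RR^d$ and $f\in C(\Omega)$, put
$$
 E_n(f;\Omega)=\inf_{p\in\Pi_n^d}\|f-p\|_{C(\Omega)},\qquad
 \|f\|_{C(\Omega)}=\max_{x\in\Omega}|f(x)|.
$$
When $f$ is a polynomial of degree $n+1$ and $p$ attains the infimum, $f-p$ is
called a polynomial of least deviation from zero. The model case is Chebyshev's:
for $f(x)=x^n$ on $[-1,1]$ this polynomial is $2^{1-n}\cos(n\arccos x)$. Our
domains are the Euclidean unit ball $B^d$, its boundary $S^{d-1}$, and the
simplex
$$
 T^d=\{x\in\RR^d: x_1,\ldots,x_d\ge0,\ x_1+\cdots+x_d\le1\}.
$$

For monomials in two variables, solutions are known on the disk \cite{G,R} and
on the triangle \cite{NX}. In more variables only special monomials have been
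treated, such as $x_1\cdots x_d$ on the ball and the sphere \cite{AY1,AY2}; a
recent account is given in \cite{D}. Xu \cite[Theorem 4.3]{X} defined
recursively a polynomial $T_d$ with leading term $r_dx_1\cdots x_d$ and proved
that $E_{d-1}(x_1\cdots x_d;T^d)\ge r_d^{-1}$ for $d\ge3$, the bound being
attained by $r_d^{-1}T_d$ for $d=3,4,5$. This carries over to
$(x_1\cdots x_d)^2$ on $B^d$ and $S^{d-1}$. The hard step is the inequality
$|T_d|\le1$ on $T^d$. In \cite{X} it is checked by finding all critical points,
numerically when $d=4,5$, and for $d\ge6$ it is left as Conjecture 4.4. We know
of no other proof.

The purpose of this note is to prove the theorem, and with it the conjecture, by
one argument for all dimensions. We obtain
$$
 \frac1{E_{d-1}(x_1\cdots x_d;T^d)}=r_d=d\sum_{k=1}^d\binom dk k^{d-1},
 \qquad d\ge3.
$$

The point is that a change in the terms of degree at most two turns $T_d$ into a
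symmetric polynomial $Q_d$ that is affine in each variable. For instance,
$$
 Q_3(x)=72x_1x_2x_3-8(x_1x_2+x_1x_3+x_2x_3)+2(x_1+x_2+x_3)-1 .
$$
The extreme values of such a polynomial on $T^d$ are found among its values at
the origin and at the points $(\frac1k,\ldots,\frac1k,0,\ldots,0)$, and there
$Q_d=\pm1$ by construction. This gives the least deviation with no estimate at
all. One further inequality, drawn from Abel's binomial identity, shows that
$T_d$ is extremal as well.

The principle that locates the extrema goes back to Chebyshev and Hoeffding
\cite{H}; see \cite{KKR} for its history. The polynomials $T_d$, the passage
between the domains, and the functional that yields the lower bound are taken
from \cite{X}. That functional comes from an extremal signature in the sense of
Rivlin and Shapiro \cite{RS}. Everything we use is proved below. The separate
result of \cite{X} on $(x_1x_2x_3)^4$ is not considered here.

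Section 2 contains two preliminary facts. In Section 3 we state the theorem and
determine the least deviation, and in Section 4 we bound $T_d$.

\section{Symmetric polynomials and best approximation}

Fix $d\ge3$. Let $e_0=1,e_1,\ldots,e_d$ be the elementary symmetric polynomials
in $x_1,\ldots,x_d$, so that $e_1=x_1+\cdots+x_d$ and $e_d=x_1\cdots x_d$, and
let $\CM$ be their linear span. Put
$$
 \Sigma=\{x\in T^d:e_1(x)=1\},\qquad a_0=0,\qquad
 a_k=\Big(\underbrace{\tfrac1k,\ldots,\tfrac1k}_{k},0,\ldots,0\Big)\in\Sigma
 \quad(1\le k\le d).
$$
The first fact, a case of \cite[Proposition 2.4]{X}, lets us work on $T^d$ and
$\Sigma$ only.

\begin{prop}\label{prop:domains}
We have $E_{2d-1}(e_d^2;B^d)=E_{d-1}(e_d;T^d)$ and
$$
 E_{2d-1}(e_d^2;S^{d-1})=E_{d-1}(e_d;\Sigma)
 =E_{d-1}\big(x_1\cdots x_{d-1}(1-x_1-\cdots-x_{d-1});T^{d-1}\big).
$$
Polynomials of least deviation pass from $T^d$ and $\Sigma$ to $B^d$ and
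$S^{d-1}$ by the substitution $x_i\mapsto x_i^2$, and from $\Sigma$ to $T^{d-1}$
by the substitution $x_d=1-x_1-\cdots-x_{d-1}$.
\end{prop}

\begin{proof}
Averaging $q\in\Pi_{2d-1}^d$ over all sign changes of the variables does not
increase the norm of $e_d^2-q$ on $B^d$ or $S^{d-1}$. The averages are exactly
the polynomials $p(x_1^2,\ldots,x_d^2)$ with $p\in\Pi_{d-1}^d$, and squaring the
coordinates maps $B^d$ onto $T^d$ and $S^{d-1}$ onto $\Sigma$. The last
substitution identifies $T^{d-1}$ with $\Sigma$ and maps $\Pi_{d-1}^d$ onto
$\Pi_{d-1}^{d-1}$.
\end{proof}

The second fact is the principle of Chebyshev and Hoeffding, together with its
version for the solid simplex.

\begin{prop}\label{prop:extrema}
Let $F\in\CM$.
\begin{enumerate}
\item[(i)] For $0<s\le1$, the maximum and the minimum of $F$ on $s\Sigma$ are
among the numbers $F(sa_1),\ldots,F(sa_d)$.
\item[(ii)] The maximum and the minimum of $F$ on $T^d$ are among the numbers
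$F(a_0),\ldots,F(a_d)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $-F\in\CM$, it is enough to treat the maximum. In each part let $x$ be a
maximum point with as few nonzero coordinates as possible.

(i) Suppose that $x_i$ and $x_j$ are positive and unequal. With the other
coordinates fixed, $F=A+B(x_i+x_j)+Cx_ix_j$. If we also fix $c=x_i+x_j$, then
$F$ is an affine function of the product $x_ix_j\in[0,c^2/4]$. It is maximal at
an interior point of this interval, so it is constant. Replacing $(x_i,x_j)$ by
$(c,0)$ now contradicts the choice of $x$. Hence $x$ is a permutation of some
$sa_k$.

(ii) Suppose that $0<e_1(x)<1$. Then a positive coordinate $x_i$ can be moved in
both directions within $T^d$. As a function of $x_i$ alone, $F$ is affine with
an interior maximum, so it is constant, and replacing $x_i$ by $0$ contradicts
the choice of $x$. Hence either $x=a_0$, or $x\in\Sigma$ and (i) applies.
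\end{proof}

\section{Least deviation from zero for $d\ge3$}

We generate $T_d$ and $Q_d$ by the same recursion from two initial polynomials.

\begin{defn}
Let $T_1=(2e_1-1)^2$ and $Q_1=2e_1-1$. For $2\le k\le d$, let
$$
 r_k=k^k\,[T_{k-1}(a_k)+1],\qquad T_k=r_ke_k-T_{k-1},\qquad Q_k=r_ke_k-Q_{k-1}.
$$
\end{defn}

The numbers $r_k$ do not depend on $d$. The first two steps give $r_2=8$,
$r_3=72$ and $T_3=72e_3-8e_2+(2e_1-1)^2$. This is the polynomial from which the
same recursion starts in \cite[Definition 4.1]{X}, so $T_d$ and $r_d$ are those
of \cite{X}. Both $T_d$ and $Q_d$ belong to $r_de_d+\Pi_{d-1}^d$.

\begin{thm}\label{thm:main}
For every $d\ge3$,
\begin{align*}
 E_{d-1}(x_1\cdots x_d;T^d)
 &=E_{d-1}\big(x_1\cdots x_{d-1}(1-x_1-\cdots-x_{d-1});T^{d-1}\big)=r_d^{-1},\\
 E_{2d-1}(x_1^2\cdots x_d^2;B^d)&=E_{2d-1}(x_1^2\cdots x_d^2;S^{d-1})=r_d^{-1}.
\end{align*}
If $P$ is either $T_d$ or $Q_d$, then $r_d^{-1}P$ is a polynomial of least
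deviation from zero on $T^d$ and, with $x_d=1-x_1-\cdots-x_{d-1}$, on $T^{d-1}$;
and $r_d^{-1}P(x_1^2,\ldots,x_d^2)$ is one on $B^d$ and on $S^{d-1}$.
\end{thm}

\begin{rem}
For the ball and the sphere, the statement in \cite{X} has $r_d^{-2}$ in place of
$r_d^{-1}$. This is a misprint, since the leading coefficient of
$T_d(x_1^2,\ldots,x_d^2)$ is $r_d$. For $d=3$ the correct value $1/72$ is
recorded in \cite{D}.
\end{rem}

The theorem will follow from three propositions. The first is the upper bound.

\begin{prop}\label{prop:Q}
We have $\|Q_d\|_{C(T^d)}=1$, and
\begin{equation}\label{eq:values}
 Q_d(a_k)=(-1)^{d-k},\qquad 0\le k\le d.
\end{equation}
\end{prop}

\begin{proof}
On $\Sigma$ we have $Q_1=T_1=1$, and hence $Q_k=T_k$ for all $k$. As
$e_k(a_k)=k^{-k}$, the choice of $r_k$ gives $Q_k(a_k)=1$ for $k\ge1$; also
$Q_1(a_0)=-1$. Since $e_j(a_k)=0$ for $j>k$, each later step of the recursion
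only reverses the sign of the value at $a_k$. This proves \eqref{eq:values}.
Now apply Proposition \ref{prop:extrema}(ii) to $Q_d\in\CM$.
\end{proof}

For the lower bound we use the functional of \cite[Proposition 4.6]{X}. On
homogeneous polynomials of degree $d-1$ it is a mixed difference of order $d$,
and its norm gives the value of $r_d$.

\begin{prop}\label{prop:lower}
We have $r_d=d\sum_{k=1}^d\binom dk k^{d-1}$ and
$E_{d-1}(e_d;\Sigma)\ge r_d^{-1}$.
\end{prop}

\begin{proof}
For $S\subset\{1,\ldots,d\}$ let $\one_S\in\RR^d$ be its indicator vector, and
define
$$
 Lg=\sum_{S\ne\emptyset}(-1)^{d-|S|}\,|S|^{d-1}\,g\big(\one_S/|S|\big),
 \qquad g\in C(\Sigma).
$$
Let $p\in\Pi_{d-1}^d$. Multiplying its terms by suitable powers of $e_1$, we get
a homogeneous polynomial $h$ of degree $d-1$ that equals $p$ on $\Sigma$. As
$h(0)=0$,
$$
 Lp=\sum_{S}(-1)^{d-|S|}h(\one_S),
$$
where $S$ runs over all subsets. Each monomial of $h$ omits some variable $x_i$,
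and its contributions from $S$ and $S\cup\{i\}$, $i\notin S$, cancel. Thus
$Lp=0$.

Only $S=\{1,\ldots,d\}$ contributes to $Le_d$, so $Le_d=1/d$. By
\eqref{eq:values} and symmetry,
$$
 \frac{r_d}{d}=LQ_d=\sum_{S\ne\emptyset}|S|^{d-1}=\sum_{k=1}^d\binom dk k^{d-1}.
$$
Consequently $1/d=L(e_d-p)\le(r_d/d)\,\|e_d-p\|_{C(\Sigma)}$ for every
$p\in\Pi_{d-1}^d$.
\end{proof}

The two propositions give
$$
 r_d^{-1}\le E_{d-1}(e_d;\Sigma)\le E_{d-1}(e_d;T^d)
 \le r_d^{-1}\|Q_d\|_{C(T^d)}=r_d^{-1}.
$$
In view of Proposition \ref{prop:domains}, this proves all the equalities in
Theorem \ref{thm:main} and the assertions about $Q_d$. Since $T_d=Q_d$ on
$\Sigma$, it also proves the assertions about $T_d$ on $T^{d-1}$ and $S^{d-1}$.

\section{The norm of $T_d$ on the simplex}

What remains is the inequality $|T_d|\le1$ on the whole of $T^d$. In this
section $x\in T^d$ and $s=e_1(x)$. Let
$$
 V=\tfrac12\big(1+(-1)^{d-1}Q_d\big)\in\CM .
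$$
By Proposition \ref{prop:Q}, $V\ge0$ on $T^d$, and $V(a_m)$ is $1$ for odd $m$
and $0$ for even $m$.

\begin{lem}\label{lem:V}
On $T^d$ we have $s^2(1-s)\le V(x)\le s$.
\end{lem}

Before proving the lemma, we show how it finishes the proof of Theorem
\ref{thm:main}.

\begin{prop}\label{prop:T}
On $T^d$ we have
$$
 -1+2(1-s)^3\le(-1)^{d-1}T_d(x)\le(2s-1)^2 .
$$
In particular, $|T_d|\le1$ on $T^d$.
\end{prop}

\begin{proof}
The recursion gives $(-1)^{d-1}(T_d-Q_d)=T_1-Q_1=2(1-s)(1-2s)$, so that
$$
 (-1)^{d-1}T_d=2V-1+2(1-s)(1-2s).
$$
Insert the two bounds of Lemma \ref{lem:V}.
\end{proof}

The proof of the lemma uses Abel's identity \cite{A}: for $n\ge0$ and $u\ne0$,
\begin{equation}\label{eq:abel}
 (u+v)^n=\sum_{l=0}^n\binom nl\,u\,(u+lt)^{l-1}(v-lt)^{n-l},
\end{equation}
with $0^0=1$. It follows by induction on $n$. Indeed, the derivative in $v$ of
either side is $n$ times the same side for $n-1$, and both sides vanish at
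$v=-u$ when $n\ge1$, the right side being then the $n$th difference of the
polynomial $l\mapsto u(u+lt)^{n-1}$.

\begin{proof}[Proof of Lemma \ref{lem:V}]
The polynomial $e_1-V\in\CM$ is nonnegative at $a_0,\ldots,a_d$, so $V\le s$ by
Proposition \ref{prop:extrema}(ii).

For the lower bound we may assume that $0<s<1$, because $V\ge0$, and that
$x=sa_k$ with $1\le k\le d$, by Proposition \ref{prop:extrema}(i). Put $t=s/k$
and
$$
 \lambda_m=\binom km(mt)^m(1-s)(1-mt)^{k-m-1}>0,\qquad 0\le m\le k.
$$
(These are the weights of a quasi-binomial distribution \cite{C}.) We claim that
\begin{equation}\label{eq:mean}
 F(sa_k)=\sum_{m=0}^k\lambda_mF(a_m),\qquad F\in\CM.
\end{equation}
It suffices to take $F=e_j$. For $j>k$ both sides vanish. For $j\le k$ we use
$e_j(a_m)=\binom mj m^{-j}$, $m\ge j$, to write the right side as
$$
 \binom kj t^j\sum_{m=j}^k\binom{k-j}{k-m}(1-s)(1-mt)^{k-m-1}(mt)^{m-j}.
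$$
The sum equals $1$ by \eqref{eq:abel} with $n=k-j$, $l=k-m$, $u=1-s$, $v=s$, and
$\binom kj t^j=e_j(sa_k)$. This proves \eqref{eq:mean}. Taking $F=V$ and
$F=e_1$, we find
$$
 V(x)=\sum_{m\ \mathrm{odd}}\lambda_m,\qquad s=\lambda_1+\cdots+\lambda_k .
$$

So we must show that the odd indices carry enough of the last sum. For
$1\le m\le k-2$, put $n=k-m$ and $\tau=nt/(1-mt)$. Then $0<\tau<1$, since
$kt<1$, and
$$
 \frac{\lambda_{m+1}}{\lambda_m}
 =\Big(1+\frac1m\Big)^m\,\tau\,\Big(1-\frac\tau n\Big)^{n-2}
 \le\exp\Big(1+(\tau-1)-\frac{(n-2)\tau}{n}\Big)\le\exp\Big(\frac2n\Big),
$$
where we applied $1+y\le\exp(y)$ to each factor. Hence
$\lambda_{m+1}\le3\lambda_m$, and even $\lambda_{m+1}\le2\lambda_m$ if
$m\le k-3$.

If $k$ is odd, the first bound for $m=1,3,\ldots,k-2$ gives $s\le4V(x)$, and
$s/4\ge s^2(1-s)$. If $k\ge4$ is even, the second bound for $m=1,3,\ldots,k-3$
gives $s-\lambda_k\le3V(x)$. As $\lambda_k=s^k\le s^4$, it follows that
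$$
 V(x)\ge\frac{s-s^4}3=s(1-s)\,\frac{1+s+s^2}3\ge s^2(1-s).
$$
Finally, if $k=2$, then $V(x)=\lambda_1=s(1-s)\ge s^2(1-s)$.
\end{proof}

\end{document}
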